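\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb{R}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The sharp fractional Strichartz inequality in $\R^2$]{On the sharp Strichartz inequality for the fractional Schr\"odinger equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<\alpha<2$ the operator $|\nabla|^{(\alpha-2)/4}e^{it|\nabla|^\alpha}$ maps $L^2(\R^2)$ into $L^4(\R^3)$. We show that its norm is $(2\alpha\sqrt{\alpha-1})^{-1/4}$ and is not attained. We also show that every extremizing sequence concentrates, up to dilations, at a single nonzero frequency.
\end{abstract}

\maketitle

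\section{Introduction}

Let $\alpha>1$. The Strichartz inequality for the planar Schr\"odinger equation of order $\alpha$ (see \cite{KPV,COX}) reads
\begin{equation}\label{eq-str}
\|\mathcal E_\alpha f\|_{L^4(\R\times\R^2)}\le \mathcal M_\alpha\|f\|_{L^2(\R^2)}.
\end{equation}
Here $\mathcal M_\alpha$ is the smallest admissible constant, and
\begin{align*}
\mathcal E_\alpha f(t,x)&:=|\nabla|^{\frac{\alpha-2}{4}}e^{it|\nabla|^\alpha}f(x)\\
&\phantom{:}=\frac1{(2\pi)^2}\int_{\R^2}e^{i(x\cdot y+t|y|^\alpha)}|y|^{\frac{\alpha-2}{4}}\widehat f(y)\,dy,
\end{align*}
with $\widehat f(y):=\int e^{-ix\cdot y}f(x)\,dx$.

\begin{definition}
An extremizer for \eqref{eq-str} is a nonzero $f\in L^2(\R^2)$ for which equality holds. An extremizing sequence is a sequence $\{f_n\}$ with $\|f_n\|_2=1$ and $\|\mathcal E_\alpha f_n\|_4\to\mathcal M_\alpha$.
\end{definition}

We determine $\mathcal M_\alpha$, and decide whether extremizers exist, for every order between that of the wave equation and that of the Schr\"odinger equation.

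\begin{theorem}\label{thm-main}
Let $1<\alpha<2$. Then
\[
\mathcal M_\alpha=\bigl(2\alpha\sqrt{\alpha-1}\bigr)^{-1/4},
\]
and \eqref{eq-str} has no extremizer.
\end{theorem}

The inequality holds with a remainder, which shows how compactness is lost.

\begin{theorem}\label{thm-rem}
Let $1<\alpha<2$. There is $c_\alpha>0$ such that for all $f\in L^2(\R^2)$,
\begin{equation}\label{eq-rem}
\|\mathcal E_\alpha f\|_4^4\le\frac{\|f\|_2^4}{2\alpha\sqrt{\alpha-1}}
-c_\alpha\iint\frac{|y-z|^2}{|y|^2+|z|^2}\,|\widehat f(y)|^2|\widehat f(z)|^2\,dy\,dz .
\end{equation}
Moreover, for every extremizing sequence $\{f_n\}$ there are points $z_n\in\R^2\setminus\{0\}$ such that
\begin{equation}\label{eq-conc}
\lim_{n\to\infty}\int_{|y-z_n|\ge\eps|z_n|}|\widehat{f_n}(y)|^2\,dy=0\quad\text{for all }\eps>0 .
\end{equation}
\end{theorem}

For $\alpha=2$, the value $\mathcal M_2=2^{-1/2}$ is due to Ozawa and Tsutsumi \cite{OT}. Foschi \cite{F} and Hundertmark and Zharnitsky \cite{HZ} showed that the extremizers are the Gaussians. For other orders the Galilean symmetry is absent, and data that concentrate at a nonzero frequency see only the osculating paraboloid. Jiang, Pausader and Shao \cite{JPS} and Jiang, Shao and Stovall \cite{JSS} turned this into a dichotomy for fourth order equations: either an extremizer exists, or the sharp constant is the one given by the paraboloid. In the plane the latter constant is $(2\alpha\sqrt{\alpha-1})^{-1/4}$.

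Oliveira e Silva and Quilodr\'an \cite{OQ} resolved the planar dichotomy for $\alpha=4$ in favor of existence. They also showed that $\mathcal M_\alpha$ strictly exceeds the paraboloid value for $2<\alpha<\alpha_0$, with some $\alpha_0>5$. Di and Yan \cite{DY} proved for $\alpha\ge2$ that this strict inequality characterizes the precompactness of extremizing sequences, and deduced that extremizers exist for $2\le\alpha<\alpha_0$. On the line, Brocchi, Oliveira e Silva and Quilodr\'an \cite{BOQ} proved existence for all orders $1<\alpha\le5$, including those below $2$.

These results leave out the planar problem for $1<\alpha<2$. To our knowledge, neither the constant nor the existence of extremizers was known for any order in this range. It contains the capillary wave dispersion $\alpha=3/2$, for which we find $\mathcal M_{3/2}^4=\sqrt2/3$. Theorem \ref{thm-main} shows that the plane behaves differently from the line. Together with \cite{F,DY}, it shows that for $1<\alpha\le5$ the inequality \eqref{eq-str} has an extremizer if and only if $\alpha\ge2$. We do not treat $\alpha\ge\alpha_0$ or higher dimensions.

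We use Foschi's reduction \cite{F} to a convolution of singular measures. Quilodr\'an \cite{Q} proved nonexistence on hyperboloids by showing that the supremum of such a convolution is reached only in a limit, and \cite{OQ} developed this method for perturbations of the paraboloid. We follow the same scheme. The new ingredient is the bound on the convolution, which for our surface is a non-elementary integral. The bound is delicate near $\alpha=2$: close to the boundary of the support, the margin is only of second order in $2-\alpha$, and the direct pointwise comparison of integrands fails. We compare them instead up to an explicit term whose average has a sign.

Section \ref{sec-outline} divides the argument into five steps.

\section{Outline of the proof and definitions}\label{sec-outline}

From now on $1<\alpha<2$ is fixed, and constants may depend on $\alpha$. We write
\[
\beta:=\frac1\alpha,\qquad \kappa:=2\beta-1\in(0,1),\qquad
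\delta:=1-\kappa^2=\frac{4(\alpha-1)}{\alpha^2}.
\]
Let $\sigma$ be the measure on the surface $\{(y,|y|^\alpha):y\in\R^2\}\subset\R^3$ given by $d\sigma=|y|^{(\alpha-2)/2}dy$. Functions on the surface are regarded as functions of $y$. Set
\[
\mathbf Q:=\sup_{0\ne F\in L^1(\sigma)\cap L^2(\sigma)}
\frac{\|F\sigma*F\sigma\|_{L^2(\R^3)}^2}{\|F\|_{L^2(\sigma)}^4},
\qquad
\mathbf P:=\frac{\pi}{\alpha\sqrt{\alpha-1}}=\frac4{\alpha^2}\cdot\frac{\pi}{2\sqrt\delta}.
\]
If $\widehat f=|y|^{(\alpha-2)/4}F$, then Plancherel's theorem gives
\begin{equation}\label{eq-planch}
\|\mathcal E_\alpha f\|_4^4=(2\pi)^{-5}\|F\sigma*F\sigma\|_2^2,
\qquad |F|^2\,d\sigma=|\widehat f|^2\,dy .
\end{equation}
Hence $\mathcal M_\alpha^4=\mathbf Q/(2\pi)$, and the formula in Theorem \ref{thm-main} says that $\mathbf Q=\mathbf P$.

\medskip
\textbf{Step 1, Comparison with the paraboloid.} The number $\mathbf P$ is the constant of the osculating paraboloid. As in \cite{CS,OQ,DY}, concentration at one point gives a lower bound.

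\begin{proposition}\label{prop-lower}
$\mathbf Q\ge\mathbf P$.
\end{proposition}

\textbf{Step 2, A formula for the convolution.} For $0\le w\le1$ put
\[
\lambda_\pm(w):=\tfrac12\bigl((1+w)^\beta\pm(1-w)^\beta\bigr)^2 .
\]
Since $0<\beta<1$, the function $\lambda_+$ decreases strictly from $2$ to $2^\kappa$, and $\lambda_-$ increases strictly from $0$ to $2^\kappa$.

\begin{definition}
For $\lambda\in[0,2]$, let $w_\lambda\in[0,1]$ solve $\lambda_-(w_\lambda)=\lambda$ if $\lambda\le2^\kappa$, and $\lambda_+(w_\lambda)=\lambda$ if $\lambda\ge2^\kappa$. For $|w|<1$ put
\[
g(w)=g_\lambda(w):=\frac{\lambda-\frac12\bigl((1+w)^{2\beta}+(1-w)^{2\beta}\bigr)}{(1-w^2)^\beta},
\]
and for $0<\lambda<2$ put
\[
T(\lambda):=\int_0^{w_\lambda}\frac{dw}{\sqrt{(1-w^2)(1-g_\lambda(w)^2)}} .
\]
\end{definition}

The map $\lambda\mapsto w_\lambda$ is continuous, and for $0\le w<1$,
\begin{equation}\label{eq-gpm}
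1-g=\frac{\lambda_+(w)-\lambda}{(1-w^2)^\beta},\qquad
1+g=\frac{\lambda-\lambda_-(w)}{(1-w^2)^\beta}.
\end{equation}
Thus $|g(w)|<1$ exactly when $|w|<w_\lambda$.

\begin{proposition}\label{prop-conv}
For $\xi\in\R^2$ and $\tau>0$ let $\lambda(\xi,\tau):=\frac12|\xi|^2(\tau/2)^{-2\beta}$. The measure $\sigma*\sigma$ is absolutely continuous. Its density is $4\alpha^{-2}T(\lambda(\xi,\tau))$ where $\tau>0$ and $0<\lambda(\xi,\tau)<2$, and is zero elsewhere.
\end{proposition}

\textbf{Step 3, Reduction to an average.} We write $w=\tanh s$, and regard functions of $w\in[0,1)$ also as functions of $s\ge0$. Define
\begin{equation}\label{eq-M}
\nu:=\frac{\sinh\kappa s}{\kappa\sinh s}\quad(\nu(0):=1),\qquad
M:=1+\kappa g^2-\kappa(1+\kappa)\nu g .
\end{equation}
By convexity of $\sinh$, we have $0<\nu<1$ for $s>0$. Consequently
\begin{equation}\label{eq-Mpos}
M\ge1+\kappa(g^2-2|g|)\ge1-\kappa>0 .
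\end{equation}

\begin{definition}
For a function $H$ of $w$, and $\lambda\in[0,2]$, set
\[
\langle H\rangle_\lambda:=\frac4\pi\int_0^{\pi/2}H(w_\lambda\sin\phi)\sin^2\phi\,d\phi .
\]
This is an average against a probability measure.
\end{definition}

\begin{proposition}\label{prop-avg}
For $0<\lambda<2$,
\begin{equation}\label{eq-avg}
T(\lambda)^2\le\frac{\pi^2}4\,\langle 1/M\rangle_\lambda .
\end{equation}
Furthermore $T(\lambda)\to\pi/(2\sqrt\delta)$ as $\lambda\to2$.
\end{proposition}

\textbf{Step 4, The main estimate.} It would suffice to know that $M\ge\delta$. This is false: at $w=0$ we have $M-\delta=\kappa(g-1)(g-\kappa)$, which is negative for $1+\kappa<\lambda<2$. The averaged inequality does hold.

\begin{proposition}\label{prop-key}
There is $c>0$ such that for all $\lambda\in[0,2]$,
\[
\langle\delta/M\rangle_\lambda\le1-c(2-\lambda).
\]
\end{proposition}

\textbf{Step 5, The sharp constant and nonexistence of extremizers.} For almost every $(y,z)\in\R^2\times\R^2$ the number $\lambda(y+z,|y|^\alpha+|z|^\alpha)$ lies in $(0,2)$, and we put
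\[
W(y,z):=\frac4{\alpha^2}\,T\bigl(\lambda(y+z,|y|^\alpha+|z|^\alpha)\bigr).
\]

\begin{proposition}\label{prop-W}
There is $c'>0$ such that, almost everywhere,
\begin{equation}\label{eq-W}
W(y,z)\le\mathbf P\Bigl(1-c'\frac{|y-z|^2}{|y|^2+|z|^2}\Bigr).
\end{equation}
\end{proposition}

Both theorems follow from this bound, the Cauchy--Schwarz inequality and Step 1. We carry out Steps 2 to 5 in order. Step 1 uses Steps 2 and 3, and is proved in Appendix \ref{app}.

\section{Step 2. A formula for the convolution}

\begin{proof}[Proof of Proposition \ref{prop-conv}]
The measure $\sigma*\sigma$ is the image of $(|y||z|)^{(\alpha-2)/2}dy\,dz$ under
\[
(y,z)\mapsto(\xi,\tau)=(y+z,|y|^\alpha+|z|^\alpha).
\]
Let $r_1=|y|$ and $r_2=|z|$. Let $\omega$ be the argument of $y$, and let $\theta\in(0,\pi)$ be the angle between $y$ and $z$. The pair $(y,z)$ has two possible orientations. For each of them,
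\[
dy\,dz=r_1r_2\,dr_1\,dr_2\,d\theta\,d\omega,\qquad
|\xi|^2=r_1^2+r_2^2+2r_1r_2\cos\theta .
\]
Fix $r_1$, $r_2$ and the orientation. Then $(\theta,\omega)\mapsto\xi$ is a bijection onto the annulus $|r_1-r_2|<|\xi|<r_1+r_2$, and $d\xi=r_1r_2\sin\theta\,d\theta\,d\omega$. After summing over the orientations, we may therefore replace $dy\,dz$ by $2\,dr_1\,dr_2\,d\xi/\sin\theta$.

Next substitute
\begin{equation}\label{eq-r12}
r_1^\alpha=\frac\tau2(1+w),\qquad r_2^\alpha=\frac\tau2(1-w),\qquad |w|<1 .
\end{equation}
Then
\[
(r_1r_2)^{\frac{\alpha-2}2}dr_1\,dr_2
=\frac{d(r_1^\alpha)\,d(r_2^\alpha)}{\alpha^2(r_1r_2)^{\alpha/2}}
=\frac{d\tau\,dw}{\alpha^2\sqrt{1-w^2}},
\]
and
\[
\cos\theta=\frac{|\xi|^2-r_1^2-r_2^2}{2r_1r_2}=g_{\lambda(\xi,\tau)}(w).
\]
The point $\xi$ lies in the annulus exactly when this quantity has modulus less than $1$. So the density of $\sigma*\sigma$ is
\[
\frac2{\alpha^2}\int_{\{|g|<1\}}\frac{dw}{\sqrt{(1-w^2)(1-g^2)}} .
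\]
By \eqref{eq-gpm}, the domain of integration is $(-w_\lambda,w_\lambda)$ if $0<\lambda<2$, and is empty otherwise. Since $g$ is even, the proposition follows.
\end{proof}

\section{Step 3. Reduction to an average}

Since $1\pm w=e^{\pm s}/\cosh s$ and $2\beta=1+\kappa$, we have
\[
g=\lambda\cosh^{1+\kappa}s-\cosh\bigl((1+\kappa)s\bigr).
\]
Differentiate, eliminate $\lambda$, and use
\[
\sinh((1+\kappa)s)\cosh s-\cosh((1+\kappa)s)\sinh s=\sinh\kappa s .
\]
The result is the linear equation
\begin{equation}\label{eq-ode}
\frac{dg}{ds}=(1+\kappa)(g-\kappa\nu)\tanh s .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-avg}]
Put $Z=w^2$, $Z_\lambda=w_\lambda^2$ and $\Phi=(1-Z)(1-g^2)$. As $dZ/ds=2(1-Z)\tanh s$, equation \eqref{eq-ode} gives
\[
-\frac{d\Phi}{dZ}=1-g^2+(1+\kappa)g(g-\kappa\nu)=M .
\]
Also $\Phi\to0$ as $Z\to Z_\lambda$. Indeed, either $w_\lambda<1$ and $|g(w_\lambda)|=1$, or $w_\lambda=1$ and $|g|<1$ on $[0,1)$. Hence $\Phi(Z)=\int_Z^{Z_\lambda}M\,dZ'$. The substitution $w=w_\lambda\sin\psi$ yields
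\begin{equation}\label{eq-Tm}
T(\lambda)=\int_0^{\pi/2}\frac{d\psi}{\sqrt{m(\psi)}},\qquad
m(\psi):=\frac1{Z_\lambda\cos^2\psi}\int_{Z_\lambda\sin^2\psi}^{Z_\lambda}M\,dZ .
\end{equation}
Here $m(\psi)$ is a mean value of the positive function $M$, so $1/m(\psi)$ is at most the corresponding mean value of $1/M$. We combine this with the Cauchy--Schwarz inequality and set $Z=Z_\lambda\sin^2\phi$:
\[
T(\lambda)^2\le\frac\pi2\int_0^{\pi/2}\frac{d\psi}{m(\psi)}
\le\frac\pi2\int_0^{\pi/2}\int_\psi^{\pi/2}
\frac{2\sin\phi\cos\phi}{M(w_\lambda\sin\phi)\cos^2\psi}\,d\phi\,d\psi .
\]
Since $\int_0^\phi\cos^{-2}\psi\,d\psi=\tan\phi$, Fubini's theorem gives \eqref{eq-avg}.

As $\lambda\to2$ we have $w_\lambda\to0$. Then $g\to1$ and $\nu\to1$ uniformly on $[0,w_\lambda]$, so $M\to\delta$ uniformly. The stated limit follows from \eqref{eq-Tm}.
\end{proof}

\section{Step 4. The main estimate}

It is convenient to work with
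\[
\eta:=1-\kappa\nu=1-\frac{\sinh\kappa s}{\sinh s}\in[1-\kappa,1].
\]

\begin{lemma}\label{le-eta}
For $s>0$ we have $0\le\eta'(s)/\eta(s)\le\kappa\tanh s$.
\end{lemma}

\begin{proof}
Let $A(s)=\int_0^\kappa\cosh(as)\,da$ and $B(s)=\int_\kappa^1\cosh(as)\,da$. Then $\eta=B/(A+B)$, and
\[
\frac{\eta'}\eta=\frac A{A+B}\Bigl(\frac{B'}B-\frac{A'}A\Bigr).
\]
The quotients $A'/A$ and $B'/B$ are weighted means of the increasing function $a\mapsto a\tanh(as)$, over $[0,\kappa]$ and $[\kappa,1]$ respectively. Hence $0\le A'/A\le B'/B\le\tanh s$. Finally, $A/(A+B)=\kappa\nu\le\kappa$.
\end{proof}

We treat the ranges $\lambda\le2^\kappa$ and $\lambda>2^\kappa$ separately.

\subsection{The range $\lambda\le2^\kappa$}
Here the pointwise comparison works.

\begin{lemma}\label{le-small}
If $0\le\lambda\le2^\kappa$, then $\langle\delta/M\rangle_\lambda<1$.
\end{lemma}

\begin{proof}
If $\lambda=0$, then $w_\lambda=0$ and $M(0)=(1+\kappa)^2>\delta$. Let $\lambda>0$ and put $q=g-\kappa\nu$. By \eqref{eq-ode} and Lemma \ref{le-eta},
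\[
q'=(1+\kappa)q\tanh s+\eta'\ge(1+\kappa)q\tanh s .
\]
So $q\cosh^{-1-\kappa}s$ is nondecreasing on $[0,\infty)$. Since $\lambda\le2^\kappa<\lambda_+(w)$ for all $w<1$, the first identity in \eqref{eq-gpm} shows that $q<g<1$ everywhere. Letting $s\to\infty$, we conclude that $q\le0$. Thus $g\le\kappa\nu\le\nu$, and for $s>0$,
\[
M=1-\kappa^2\nu^2+\kappa(\nu-g)(\kappa\nu-g)\ge1-\kappa^2\nu^2>\delta .\qedhere
\]
\end{proof}

\subsection{The range $\lambda>2^\kappa$}
Let $2^\kappa<\lambda<2$, and write $w_\lambda=\tanh s_\lambda$. Then $0<s_\lambda<\infty$, and $g=1$ at $s=s_\lambda$. For $0\le s\le s_\lambda$ define
\[
\rho:=\frac{\cosh s}{\cosh s_\lambda}\in(0,1],\qquad \zeta:=\frac{1-g}{\eta}.
\]

\begin{lemma}\label{le-zeta}
For $0\le s\le s_\lambda$,
\begin{equation}\label{eq-zeta}
1-\rho^{1+\kappa}\le\zeta\le(1+\kappa)(1-\rho).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq-ode} can be written as
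\[
\frac d{ds}\,\frac{1-g}{\cosh^{1+\kappa}s}=-(1+\kappa)\frac{\eta\sinh s}{\cosh^{2+\kappa}s}.
\]
Integrating from $s$ to $s_\lambda$, we obtain
\[
\zeta(s)=(1+\kappa)\cosh^{1+\kappa}s\int_s^{s_\lambda}
\frac{\eta(r)}{\eta(s)}\,\frac{\sinh r}{\cosh^{2+\kappa}r}\,dr .
\]
By Lemma \ref{le-eta}, $1\le\eta(r)/\eta(s)\le(\cosh r/\cosh s)^\kappa$ for $r\ge s$. These two bounds give the two inequalities in \eqref{eq-zeta}.
\end{proof}

The next lemma replaces the false inequality $\delta/M\le1$.

\begin{lemma}\label{le-point}
For $0\le s\le s_\lambda$,
\begin{equation}\label{eq-point}
\frac\delta M\le1-\kappa\bigl[\rho(1-\nu)-\delta\rho(1-\rho)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq-M} we have $M=(1-g)(1-\kappa g)+(1+\kappa)\eta g$. Inserting $g=1-\eta\zeta$ gives
\begin{equation}\label{eq-N}
M=\eta N(\eta),\qquad N(v):=1+\kappa+(1-\kappa)\zeta-v\zeta(1+\kappa-\kappa\zeta).
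\end{equation}
Since $\kappa(1-\nu)=\eta-1+\kappa$, the right side of \eqref{eq-point} is $R(\eta)$, where
\[
R(v):=1-\rho(v-1+\kappa)+\kappa\delta\rho(1-\rho).
\]
Freeze $\rho$ and $\zeta$, subject to \eqref{eq-zeta}. It is enough to prove that
\begin{equation}\label{eq-three}
v\,N(v)\,R(v)\ge\delta\qquad\text{for }1-\kappa\le v\le1 .
\end{equation}
The three factors are affine in $v$. If they are positive at both endpoints, then their product is log-concave on the interval, and its minimum is taken at an endpoint. We therefore check only $v=1-\kappa$ and $v=1$. Both times we use
\begin{equation}\label{eq-p}
(1-p)\bigl(1+(1+\kappa)p\bigr)=1+p\bigl(\kappa-(1+\kappa)p\bigr)\ge1
\quad\text{if }0\le p\le\frac\kappa{1+\kappa}.
\end{equation}

\textbf{Case I: $v=1-\kappa$.} Take $p=\kappa(1-\kappa)\rho(1-\rho)$, so that $0\le p\le\kappa/4\le\kappa/(1+\kappa)$. By \eqref{eq-zeta} we have $0\le\zeta\le(1+\kappa)(1-\rho)$ and $1-\zeta\le\rho$. Hence $\zeta(1-\zeta)\le(1+\kappa)\rho(1-\rho)$, and
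\[
\frac{N(1-\kappa)}{1+\kappa}=1-\frac{\kappa(1-\kappa)}{1+\kappa}\zeta(1-\zeta)\ge1-p .
\]
Also $R(1-\kappa)=1+(1+\kappa)p$. So the factors are positive, and \eqref{eq-p} gives \eqref{eq-three}.

\textbf{Case II: $v=1$.} Take $p=\kappa\zeta(2-\zeta)/(1+\kappa)$. Since $0\le\zeta\le2$, we have $0\le p\le\kappa/(1+\kappa)$, and
\[
\frac{N(1)}{1+\kappa}=1-p .
\]
Let $a=\zeta/(1+\kappa)$. Then $0\le a\le1-\rho$ by \eqref{eq-zeta}, and so
\[
p=\kappa a(2-\zeta)\le\kappa a(2-a)\le\kappa(1-\rho^2).
\]
Using $1/(1-\kappa)\ge1+\kappa$, we find
\begin{align*}
\frac{R(1)}{1-\kappa}&=1+\frac{\kappa(1-\rho)}{1-\kappa}+\kappa(1+\kappa)\rho(1-\rho)\\
&\ge1+\kappa(1+\kappa)(1-\rho^2)\ge1+(1+\kappa)p .
\end{align*}
Again the factors are positive, and \eqref{eq-p} gives \eqref{eq-three}.
\end{proof}

The bracket in \eqref{eq-point} takes both signs, but its average is positive.

\begin{lemma}\label{le-large}
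If $2^\kappa<\lambda<2$, then $\langle\rho(1-\nu)\rangle_\lambda>\delta\langle\rho(1-\rho)\rangle_\lambda$. Consequently $\langle\delta/M\rangle_\lambda<1$.
\end{lemma}

\begin{proof}
For $s>0$,
\[
\sinh s-\frac{\sinh\kappa s}\kappa
=\sum_{j\ge1}(1-\kappa^{2j})\frac{s^{2j+1}}{(2j+1)!}>\delta(\sinh s-s).
\]
That is, $1-\nu>\delta(1-s/\sinh s)$. The first assertion will thus follow from the identity
\begin{equation}\label{eq-mean}
\Bigl\langle\frac{\rho s}{\sinh s}\Bigr\rangle_\lambda=\langle\rho^2\rangle_\lambda .
\end{equation}
Let $\gamma=1/\cosh s_\lambda=\sqrt{1-w_\lambda^2}$, and set
\[
I_1=\int_0^{\pi/2}\frac{\cos^2\phi\,d\phi}{\cos^2\phi+\gamma^2\sin^2\phi},\qquad
I_2=\int_0^{\pi/2}\frac{\sin^2\phi\,d\phi}{\cos^2\phi+\gamma^2\sin^2\phi}.
\]
From $I_1+I_2=\pi/(2\gamma)$ and $I_1+\gamma^2I_2=\pi/2$ we get
\[
I_1=\gamma I_2=\frac{\pi}{2(1+\gamma)} .
\]
Now $\rho^2=\gamma^2/(1-w^2)$, so $\langle\rho^2\rangle_\lambda=\frac4\pi\gamma^2I_2$. Also $\rho s/\sinh s=\gamma\operatorname{artanh}(w)/w$, and an integration by parts gives
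\[
\Bigl\langle\frac{\rho s}{\sinh s}\Bigr\rangle_\lambda
=\frac{4\gamma}{\pi w_\lambda}\int_0^{\pi/2}\operatorname{artanh}(w_\lambda\sin\phi)\sin\phi\,d\phi
=\frac4\pi\gamma I_1 .
\]
This proves \eqref{eq-mean}. The second assertion follows by averaging \eqref{eq-point}.
\end{proof}

\subsection{Behavior at the boundary of the support}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $J(\lambda)=\langle\delta/M\rangle_\lambda$. For fixed $\phi<\pi/2$, the value $M(w_\lambda\sin\phi)$ depends continuously on $\lambda\in[0,2]$. By \eqref{eq-Mpos} and dominated convergence, $J$ is continuous on $[0,2]$. We have $J(2)=1$, and $J<1$ on $[0,2)$ by Lemmas \ref{le-small} and \ref{le-large}. It remains to show that $(1-J(\lambda))/(2-\lambda)$ has a positive limit as $\lambda\to2$.

Let $\lambda\to2$, so that $w_\lambda\to0$. Uniformly for $0\le w\le w_\lambda$,
\[
\eta=1-\kappa+\frac{\kappa\delta}6w^2+O(w_\lambda^4),\qquad
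1-\rho=\frac{w_\lambda^2-w^2}2+O(w_\lambda^4).
\]
By \eqref{eq-zeta}, $\zeta=(1+\kappa)(1-\rho)+O(w_\lambda^4)$. By \eqref{eq-N},
\[
N(\eta)=1+\kappa-\kappa(1-\kappa)\zeta+O(w_\lambda^4).
\]
Therefore
\[
\frac\delta M=1-\frac{\kappa(1+\kappa)}6w^2+\frac{\kappa(1-\kappa)}2(w_\lambda^2-w^2)+O(w_\lambda^4).
\]
Since $\langle w^2\rangle_\lambda=\frac34w_\lambda^2$, this gives $J(\lambda)=1-\frac14\kappa^2w_\lambda^2+O(w_\lambda^4)$. On the other hand,
\[
2-\lambda=2-\lambda_+(w_\lambda)=\frac\delta2w_\lambda^2+O(w_\lambda^4).
\]
The limit is thus $\kappa^2/(2\delta)$, which is positive.
\end{proof}

\section{Step 5. The sharp constant and nonexistence of extremizers}

\begin{proof}[Proof of Proposition \ref{prop-W}]
Let $\tau=|y|^\alpha+|z|^\alpha$ and $\lambda=\lambda(y+z,\tau)$. By Propositions \ref{prop-avg} and \ref{prop-key},
\[
W(y,z)\le\mathbf P\sqrt{1-c(2-\lambda)}\le\mathbf P\Bigl(1-\frac c2(2-\lambda)\Bigr).
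\]
We bound $2-\lambda$ from below. Write $r=(\tau/2)^\beta$. As in \eqref{eq-r12}, $|y|=r(1+w)^\beta$ and $|z|=r(1-w)^\beta$. The binomial coefficients $\binom\beta{2j}$ are negative for $j\ge1$, so
\[
2r-|y|-|z|\ge\beta(1-\beta)rw^2 .
\]
Also $\bigl||y|-|z|\bigr|\le2r|w|$, because $(1+|w|)^\beta\le1+|w|$ and $(1-|w|)^\beta\ge1-|w|$. It follows that
\begin{align*}
2r^2(2-\lambda)&=4r^2-(|y|+|z|)^2+2(|y||z|-y\cdot z)\\
&\ge\tfrac12\beta(1-\beta)(|y|-|z|)^2+2(|y||z|-y\cdot z)\\
&\ge\tfrac12\beta(1-\beta)|y-z|^2 .
\end{align*}
Since $r^2\le|y|^2+|z|^2$, we obtain \eqref{eq-W}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-rem}]
Let $F\in L^1(\sigma)\cap L^2(\sigma)$ and $\varphi\in C_c(\R^3)$, and write $\Pi(y,z)=(y+z,|y|^\alpha+|z|^\alpha)$. The function $W$ is the density of $\sigma*\sigma$ composed with $\Pi$, and it is positive almost everywhere. Hence
\[
\iint\frac{|\varphi\circ\Pi|^2}{W}\,d\sigma\,d\sigma\le\|\varphi\|_{L^2(\R^3)}^2 .
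\]
The Cauchy--Schwarz inequality now gives
\[
\Bigl|\int\varphi\,d(F\sigma*F\sigma)\Bigr|^2
\le\|\varphi\|_2^2\iint|F(y)|^2|F(z)|^2W(y,z)\,d\sigma(y)\,d\sigma(z).
\]
By duality,
\begin{equation}\label{eq-cs}
\|F\sigma*F\sigma\|_2^2\le\iint|F(y)|^2|F(z)|^2W(y,z)\,d\sigma(y)\,d\sigma(z).
\end{equation}
Combining \eqref{eq-cs}, \eqref{eq-W} and \eqref{eq-planch}, we get \eqref{eq-rem} for a dense set of $f\in L^2(\R^2)$. In particular $\mathcal E_\alpha$ is bounded from $L^2$ to $L^4$. Both sides of \eqref{eq-rem} are then continuous on $L^2$, so \eqref{eq-rem} holds for all $f$.

It follows that $\mathbf Q\le\mathbf P$. With Proposition \ref{prop-lower}, this gives the value of $\mathcal M_\alpha$. The double integral in \eqref{eq-rem} is strictly positive for every $f\ne0$, so no extremizer exists.

Finally, let $\{f_n\}$ be an extremizing sequence. Then the double integral in \eqref{eq-rem} tends to zero. The measures $|\widehat{f_n}(z)|^2dz$ all have mass $(2\pi)^2$, so we can choose $z_n\ne0$ with
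\[
\int\frac{|y-z_n|^2}{|y|^2+|z_n|^2}\,|\widehat{f_n}(y)|^2\,dy\to0 .
\]
If $|y-z_n|\ge\eps|z_n|$, then $|y|+|z_n|\le(1+2/\eps)|y-z_n|$, and the quotient in the integrand is at least $(1+2/\eps)^{-2}$. This proves \eqref{eq-conc}.
\end{proof}

\appendix
\section{Comparison with the paraboloid, $\mathbf Q\ge\mathbf P$}\label{app}

We use exponential trial functions, as in \cite{Q,OQ}. They give equality in \eqref{eq-cs}.

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Let $e=(1,0)$ and
\[
b(y)=|y|^\alpha-1-\alpha(y_1-1),\qquad F_n=\exp(-nb).
\]
The function $b$ is the difference between $|y|^\alpha$ and its tangent plane at $e$. It is positive except at $e$ and grows like $|y|^\alpha$. So $F_n\in L^1(\sigma)\cap L^2(\sigma)$.

With $(\xi,\tau)=(y+z,|y|^\alpha+|z|^\alpha)$, the sum $b(y)+b(z)$ equals $B(\xi,\tau):=\tau-2-\alpha(\xi_1-2)$. Hence $F_n\sigma*F_n\sigma=\exp(-nB)\,\sigma*\sigma$. By Proposition \ref{prop-conv},
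\[
\frac{\|F_n\sigma*F_n\sigma\|_2^2}{\|F_n\|_{L^2(\sigma)}^4}
=\iint W(y,z)\,d\mu_n(y)\,d\mu_n(z),\qquad
d\mu_n:=\frac{F_n^2\,d\sigma}{\|F_n\|_{L^2(\sigma)}^2}.
\]

The probability measures $\mu_n$ concentrate at $e$. Indeed, given $\eps>0$, there is $a>0$ such that $b\ge a$ outside the disc $|y-e|<\eps$, and then
\[
\mu_n\{|y-e|\ge\eps\}\le
\frac{\exp(-2(n-1)a)\,\|F_1\|_{L^2(\sigma)}^2}{\exp(-na)\,\sigma\{b<a/2\}}\to0 .
\]
As $(y,z)\to(e,e)$ we have $\lambda(y+z,|y|^\alpha+|z|^\alpha)\to2$. Hence $W(y,z)\to\mathbf P$, by the limit in Proposition \ref{prop-avg}. Since $W\ge0$, we conclude that
\[
\mathbf Q\ge\liminf_{n\to\infty}\iint W\,d\mu_n\,d\mu_n\ge\mathbf P .\qedhere
\]
\end{proof}

\end{document}
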